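\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{{\rm I}}
\newcommand{\ba}{{\bar\alpha}}
\newcommand{\K}{\mathcal K}

\begin{document}

\title[Boundary regularity by finite differences]{Boundary regularity for nonlocal Isaacs equations by finite differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $\I$ be a fully nonlinear operator of order $2s$ built from generators of stable processes. Ros-Oton and Serra proved that if $\I u=f\in C^\gamma$ in a half ball and $u$ vanishes in the opposite half, then $u/x_n^s$ is $C^{s+\gamma}$ up to the boundary.

We give a short direct proof of this theorem, for viscosity solutions and with constants that stay bounded as $s\uparrow1$. A Krylov-type estimate, stated for a subsolution lying below a supersolution, is applied to the $n$ coordinate differences of $u$. A telescoping sum and one absorption then give the result. No compactness argument, Liouville theorem, extension problem or bootstrap is used.
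\end{abstract}

\section{Introduction and results}

The subject of this paper is the behavior of solutions to nonlocal Bellman and Isaacs equations near a flat boundary.

For second order equations, Krylov \cite{Krylov} showed that solutions have a second order expansion at the boundary even if the operator is not convex. Silvestre and Sirakov \cite{SS} extended this to viscosity solutions. For integro-differential equations of order $2s$, the interior theory goes back to Caffarelli and Silvestre \cite{CS}. At the boundary, regularity is measured on the quotient $u/d^s$, where $d$ is the distance to the boundary; see \cite{RS-Dir} for the fractional Laplacian and \cite{Grubb} for pseudodifferential operators.

The nonlocal counterpart of Krylov's theorem is the main result of Ros-Oton and Serra \cite[Theorem 1.2]{RS}. Their proof gains a small amount of regularity at a time. Each gain comes from a blow-up argument and a Liouville theorem in a half space, which rests on the extension problem and on an expansion in Legendre functions. A second blow-up argument supplies the interior estimates. Blow-up and Liouville theorems are also the route to boundary expansions in later works on linear equations, such as \cite{RS-stable,AR,FR,GR}. We know of no other proof of the nonlinear theorem.

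Here we prove it directly. We use three published facts, all stated in Section \ref{sec-prelim}: the weak Harnack inequality, the inequality satisfied by a difference of viscosity solutions, and the $s$-harmonicity of $t_+^s$ on the half line. No result of \cite{RS} is used.

\subsection{The operators}

Fix $s_0\in(0,1)$ and $0<\lambda\le\Lambda$, and let $s\in[s_0,1)$. A constant is called \emph{universal} if it depends only on $n$, $s_0$, $\lambda$, $\Lambda$. The class $\mathcal L_*$ is formed by the operators
\begin{equation}\label{L}
\begin{gathered}
Lu(x)=\int_{\R^n}\Bigl(\frac{u(x+y)+u(x-y)}2-u(x)\Bigr)\K(y)\,dy,\\
\K(y)=(1-s)\frac{\mu(y/|y|)}{|y|^{n+2s}},
\end{gathered}
\end{equation}
with $\mu$ even and $\lambda\le\mu\le\Lambda$. We write $M^+=\sup_{L\in\mathcal L_*}L$ and $M^-=\inf_{L\in\mathcal L_*}L$. Our equations involve
\begin{equation}\label{I}
\I u=\inf_b\sup_a\,(L_{ab}u+c_{ab}),\qquad L_{ab}\in\mathcal L_*,\quad c_{ab}\in\R,
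\end{equation}
which includes the Bellman case. Equations and inequalities are meant in the viscosity sense of \cite{CS}. We set
\[H=\{x_n>0\},\qquad B_r^+(z)=B_r(z)\cap H,\qquad B_r^-=B_r\cap\{x_n<0\}.\]

\subsection{Extremal inequalities}

The range of exponents in the main theorem is determined by the following estimate, which is \cite[Proposition 1.1]{RS}. We prove it in Section \ref{sec-krylov}.

\begin{prop}\label{prop-krylov}
There are universal constants $\ba\in(0,s_0)$ and $C$ with the following property. If $u\in C(B_1)\cap L^\infty(\R^n)$ vanishes in $B_1^-$ and satisfies $M^+u\ge-C_0$ and $M^-u\le C_0$ in $B_1^+$, with $C_0\ge0$, then
\[\|u/x_n^s\|_{C^{\ba}(\overline{B_{3/4}^+})}\le C\bigl(C_0+\|u\|_{L^\infty(\R^n)}\bigr).\]
\end{prop}

As in \cite{RS}, the exponent $\ba$ is small and not explicit.

\subsection{Main result}

We prove the theorem of Ros-Oton and Serra in the following form.

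\begin{thm}\label{thm-main}
Let $s\in[s_0,1)$, let $\ba$ be as in Proposition \ref{prop-krylov}, and let $\gamma\in(0,1-s+\ba)$ with $s+\gamma\ne1$. Let $\I$ be as in \eqref{I}, with $\|\mu_{ab}\|_{C^\gamma(S^{n-1})}\le\Lambda$ for all $a,b$. Suppose that $f\in C^\gamma(B_1^+)$ and that $u\in C(B_1)\cap L^\infty(\R^n)$ satisfies
\[\I u=f\quad\text{in }B_1^+,\qquad u=0\quad\text{in }B_1^-.\]
Then $u/x_n^s\in C^{s+\gamma}(\overline{B_{1/2}^+})$ and, with $C$ universal,
\[\|u/x_n^s\|_{C^{s+\gamma}(\overline{B_{1/2}^+})}\le\frac{C}{|s+\gamma-1|}\bigl(\|u\|_{L^\infty(\R^n)}+\|f\|_{C^\gamma(B_1^+)}\bigr).\]
\end{thm}

For fixed $\gamma$, the constant stays bounded as $s\uparrow1$. The factor $|s+\gamma-1|^{-1}$ is not displayed in \cite{RS}, but the example in the Appendix shows that it is necessary. The uniformity in $s$ stated there must therefore be read with $s+\gamma$ away from $1$. Curved domains are the object of a separate theorem with different hypotheses, \cite[Theorem 1.3]{RS}, and we do not treat them.

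\subsection{Ideas of the proof}

Let $\phi=(x_n)_+^s$ and $D_iw=w(\cdot+e_i)-w$. After rescaling, each $D_iu$ satisfies extremal inequalities in a large half ball. The tangential differences vanish outside $H$, so a Krylov-type estimate applies to them. The difficulty is that $D_nu$ does not vanish in the strip $\{-1<x_n<0\}$.

The function $D_n\phi$ is positive in that strip, and $LD_n\phi=0$ in $H$ for every $L\in\mathcal L_*$. Once the tangential differences are controlled, we find a universal $S$ such that, in the strip,
\[D_nu-SD_n\phi\le0\le D_nu+SD_n\phi.\]
The usual proof of the Krylov estimate works just as well for such an ordered pair of functions. It gives a constant $c$ for which $\hat u=u-c\,x_n\phi$ satisfies $|D_n\hat u|\le CD_n\phi$ in a large ball $B_K$. This inequality telescopes to $|\hat u|\le C\phi$, with $C$ \emph{independent of $K$}. That step replaces the Liouville theorems of \cite{RS}. Taking $K$ large, we can then absorb, and we reach the exponent $s+\gamma$ at once, both in the interior and on the boundary.

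Several ingredients are borrowed. Applying Krylov's estimate first to tangential derivatives and then to the normal one is classical for second order equations; see \cite{SS}, where nonzero boundary data are handled by compactness. The oscillation scheme of Section \ref{sec-krylov} is Caffarelli's \cite{Kazdan}, with the tails treated as in \cite{RS-Dir,RS}. Ordered sub- and supersolutions also appear in the two membranes problem \cite{CDS}. From \cite{RS} we take the use of the powers $s$ and $3s/2$ in barriers, and the idea of subtracting $P\phi$, with $P$ affine, in the inequalities for differences. The choice of an almost extremal point and scale in Section \ref{sec-main} follows Simon \cite{Simon} and Serra \cite{Se}.

\medskip

Section \ref{sec-prelim} collects the quoted results and the explicit solutions, and Section \ref{sec-barriers} contains the barriers. Section \ref{sec-krylov} proves the estimate for ordered pairs and Proposition \ref{prop-krylov}. The telescoping argument is in Section \ref{sec-diff}, and Theorem \ref{thm-main} is proved in Section \ref{sec-main}.

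\section{Preliminaries on the class $\mathcal L_*$}\label{sec-prelim}

Here we state what we need from the literature and record some properties of $\phi$. Unless otherwise said, $C$ and $c$ in estimates are positive universal constants. Functions on which an operator acts are integrable against $(1+|x|)^{-n-2s}$.

Two consequences of the definition of viscosity solution will be used freely. One is comparison with a $C^2$ strict barrier. The other is that, if $g$ is $C^2$ in an open set $U$ and $|Lg|\le G$ in $U$ for all $L$ in a family, then adding $g$ changes the right hand sides of the extremal inequalities for that family by at most $G$. If $g$ vanishes in $U$, then $Lg(x)=\int g(y)\K(y-x)\,dy$ in $U$; this is how we truncate.

\subsection{Two results of Caffarelli and Silvestre}

\begin{thm}[{\cite[Theorem 5.9]{CS}}]\label{thm-diff}
Let $\I$ be as in \eqref{I}. Let $u_1,u_2$ be bounded in $\R^n$ and continuous near $\overline U$, and let $\I u_j=f_j$ in the bounded open set $U$, with $f_j$ continuous. Then, in $U$,
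\[\sup_{a,b}L_{ab}(u_1-u_2)\ge f_1-f_2\qquad\text{and}\qquad\inf_{a,b}L_{ab}(u_1-u_2)\le f_1-f_2.\]
\end{thm}

\begin{thm}[{\cite[Theorem 10.4]{CS}}]\label{thm-wh}
Let $W\ge0$ in $\R^n$ satisfy $M^-W\le F$ in $B_{2r}(x)$, where $F\ge0$ is a constant. Then, with $C$ and $\varepsilon>0$ universal,
\[|\{W>t\}\cap B_r(x)|\le Cr^n\bigl(W(x)+Fr^{2s}\bigr)^\varepsilon t^{-\varepsilon}\qquad\text{for all }t>0.\]
\end{thm}

Theorem \ref{thm-wh} is proved in \cite{CS} for a class containing $\mathcal L_*$. It does not matter whether $W$ is bounded, since $W$ may be set equal to zero far away. We use the theorem in the following form.

\begin{cor}\label{cor-chain}
Let $\delta,\nu\in(0,1)$ and let $D$ be a convex subset of a ball of radius $2$. Suppose that $W\ge0$ in $\R^n$, that $M^-W\le F$ in the open $\delta$-neighborhood of $D$, and that $|\{W\ge t\}\cap D|\ge\nu$. Then $W+F\ge ct$ in $D$, where $c>0$ depends only on $\delta$, $\nu$ and universal constants.
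\end{cor}

\begin{proof}
We apply Theorem \ref{thm-wh} to $W+F$ with $r=\delta/4$. Some ball $B_{r/2}(y)$ with $y\in D$ meets $\{W\ge t\}$ in measure at least $c$, so $W+F\ge ct$ in that ball. Likewise, a lower bound in any $B_{r/2}(y)$ with $y\in D$ gives a comparable one in $B_r(y)$. A bounded number of such steps along a segment reaches any point of $D$.
\end{proof}

\subsection{Explicit solutions}

We have $D_i\phi=0$ for $i<n$, and $D_n\phi\ge0$. The mean value theorem gives
\begin{equation}\label{phi1}
\frac{s_0\,\phi}{x_n+1}\le D_n\phi\le\frac{\phi}{x_n}\qquad\text{in }H.
\end{equation}
Since $\frac1{1+s}D_n(x_n\phi)=\int_0^1\phi(\cdot+\tau e_n)\,d\tau$, we also have
\begin{equation}\label{phi2}
0\le\tfrac1{1+s}D_n(x_n\phi)-\phi\le D_n\phi\qquad\text{in }\R^n.
\end{equation}
Finally, integrating first in $x_n$,
\begin{equation}\label{phi3}
\int_{B_r(z)}D_n\phi\le Cr^{n-1}(z_n+r)^s\qquad\text{for }z\in\overline H,\ r\ge1.
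\end{equation}

\begin{lem}\label{lem-explicit}
Let $L\in\mathcal L_*$, let $P$ be affine, and let $1\le i\le n$. Then $L\phi=0$ and $LD_i(P\phi)=0$ in $H$.
\end{lem}

\begin{proof}
By \eqref{phi3}, the integrals converge absolutely. In polar coordinates, $Lw(x)$ is a weighted integral of the one-dimensional fractional Laplacians of $w$ along the lines through $x$. Almost every such line can be parametrized by its last coordinate $t$. The classical identity $(-\Delta)^st_+^s=0$ in $(0,\infty)$, see \cite[Proposition 3.1]{RS-Dir}, then gives $L\phi=0$.

For $i<n$, the function $D_i(P\phi)$ is a multiple of $\phi$. For $i=n$, on a given line we have $P=a+bt$ and $P(\cdot+e_n)=a'+b(t+1)$. Hence
\[D_n(P\phi)=a'(t+1)_+^s-a\,t_+^s+b(1+s)\int_0^1(t+\tau)_+^s\,d\tau,\]
and every term is $s$-harmonic for $t>0$.
\end{proof}

\section{Barriers}\label{sec-barriers}

This section provides an upper and a lower bound by multiples of $\phi$. Both come from the function
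\[\psi=\min\{\phi,\phi^{3/2}\}\]
in a thin strip $S_\delta=\{0<x_n<\delta\}$.

\begin{lem}\label{lem-barrier}
Let $L\in\mathcal L_*$. Then:
\begin{itemize}
\item[(a)] $|L\zeta|+|L(\zeta\phi)|\le C\|\zeta\|_{C^2(\R^n)}$ in $S_1$, for every $\zeta\in C^2(\R^n)$.
\item[(b)] $L\psi\ge c\,x_n^{-s/2}-C$ in $S_{1/2}$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The bound for $L\zeta$ is clear. Since $L\phi=0$,
\[L(\zeta\phi)(x)=\phi(x)L\zeta(x)+\int\bigl(\zeta(x+y)-\zeta(x)\bigr)\bigl(\phi(x+y)-\phi(x)\bigr)\K(y)\,dy.\]
It remains to note that $|\phi(x+y)-\phi(x)|\le|y|^s$ and that, thanks to the factor $1-s$ in \eqref{L}, $\int\min\{1,|y|\}|y|^s\K(y)\,dy\le C$.

(b) By strict convexity of $t^{3/2}$, the function $g=\phi^{3/2}-\frac32\phi+\frac12$ is nonnegative, vanishes at $e_n$, and satisfies $g(e_n+y)\ge cy_n^2$ for $|y|\le1/2$. Hence
\[L\phi^{3/2}(e_n)=Lg(e_n)\ge c\int_{B_{1/2}}y_n^2\,\K(y)\,dy\ge c.\]
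By homogeneity, $L\phi^{3/2}\ge c\,x_n^{-s/2}$ in $H$. The difference $\phi^{3/2}-\psi$ vanishes for $x_n\le1$ and is at most $|x|^{3s/2}$; it depends only on $x_n$. Thus $L(\phi^{3/2}-\psi)\le C$ in $S_{1/2}$.
\end{proof}

\begin{lem}\label{lem-upper}
Let $u$ be as in Proposition \ref{prop-krylov}, with $C_0+\|u\|_{L^\infty(\R^n)}\le1$. Then $|u|\le C\phi$ in $B_{7/8}$.
\end{lem}

\begin{proof}
Fix a universal $\delta<1/2$ such that $M^-\psi\ge1$ in $S_\delta$. Let $\zeta\ge0$ be smooth, with $\zeta=0$ in $B_{7/8}$ and $\zeta=1$ outside $B_{15/16}$. For a large universal $C'$, the function $\Psi=\zeta+C'(2\phi-\psi)$ satisfies $M^+\Psi<-1$ in $S_\delta$ and $\Psi\ge1$ in $\{x_n\ge\delta\}$. Then $\pm u\le\Psi$ outside $S_\delta\cap B_{15/16}$, and by comparison also inside.
\end{proof}

The next lemma is a Hopf-type estimate. Its center $z$ may lie on the boundary or in the interior.

\begin{lem}\label{lem-hopf}
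There is a universal $\theta\in(0,1)$ with the following property. Let $z\in\overline H$ and $r>0$. Let $W\ge0$ in $\R^n$ be continuous in $B_{4r}(z)$ and satisfy
\[M^-W\le\theta\,r^{-2s}(z_n+r)^s\qquad\text{in }B_{3r}^+(z).\]
If $W\ge\phi$ on at least half of $B_r^+(z)$ in measure, then $W\ge\theta\phi$ in $B_r(z)$.
\end{lem}

\begin{proof}
By scaling, we may take $r=1$. Let $\zeta$ be smooth, with $|\zeta|\le1$, $\zeta=1$ in $B_1(z)$ and $\zeta=-1$ outside $B_2(z)$. The function $\Psi=\zeta\phi+\psi$ satisfies
\[\Psi\ge\phi\ \text{ in }B_1(z),\qquad\Psi\le0\ \text{ outside }B_2^+(z),\qquad\Psi\le4(z_n+1)^s\ \text{ in }\R^n.\]
By Lemma \ref{lem-barrier}, there is a universal $\delta<1/2$ such that $M^-\Psi\ge1$ in $S_\delta$ and $|B_1(z)\cap S_\delta|\le|B_1|/8$.

In $D=B_2(z)\cap\{x_n\ge\delta\}$ we have $\phi\ge c(z_n+1)^s$. Moreover $|\{W\ge\phi\}\cap D|\ge|B_1|/8$. If $\theta$ is small, Corollary \ref{cor-chain} gives $W\ge c(z_n+1)^s$ in $D$. Hence $W\ge c_1\Psi$ outside $U=B_2(z)\cap S_\delta$, with $c_1>0$ universal.

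If $U$ is not empty, then $z_n<3$. For $\theta<c_1/4$ we get $M^-W\le4\theta<M^-(c_1\Psi)$ in $U$, and so $W\ge c_1\Psi$ in $U$ as well. Therefore $W\ge c_1\phi$ in $B_1(z)$.
\end{proof}

\section{The Krylov estimate for an ordered pair}\label{sec-krylov}

We now show that a subsolution and a supersolution lying above it are separated by a multiple of $\phi$, up to a H\"older error. Neither function is required to vanish outside $H$.

\begin{prop}\label{prop-pair}
There are universal constants $\alpha\in(0,s_0/2]$ and $C$ with the following property. Let $z\in\overline H$ and $R,C_0>0$. Let $w_1,w_2$ be continuous in $B_R(z)$ and satisfy
\[w_1\le w_2,\qquad w_1\le C_0\phi,\qquad w_2\ge-C_0\phi\qquad\text{in }\R^n,\]
as well as $M^+w_1\ge-F$ and $M^-w_2\le F$ in $B_R^+(z)$, where $F=C_0R^{-2s}(z_n+R)^s$. Then, for some $\ell\in\R$,
\[w_1-CC_0\Bigl(\frac{|x-z|}R\Bigr)^\alpha\phi\le\ell\phi\le w_2+CC_0\Bigl(\frac{|x-z|}R\Bigr)^\alpha\phi\qquad\text{in }\R^n.\]
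\end{prop}

\begin{proof}
We may assume that $R=1$ and $C_0=\theta/2$, with $\theta$ from Lemma \ref{lem-hopf}. Let $r_k=4^{-k}$. We construct nested intervals $[a_k,b_k]$ of length $2r_k^\alpha$ such that
\begin{equation}\label{nested}
w_1\le b_k\phi\quad\text{and}\quad w_2\ge a_k\phi\qquad\text{in }B_{r_k}(z).
\end{equation}
We start with $[a_0,b_0]=[-1,1]$, for which these inequalities hold in all of $\R^n$. For $x\ne z$, let $j(x)$ be the largest $j$ with $x\in B_{r_j}(z)$, and let $j(x)=0$ if there is none. Then $r_{j(x)}\le4|x-z|$.

Suppose that the intervals are constructed up to the index $k$. Let $r=r_{k+1}$, and let $m$ be the midpoint of $[a_k,b_k]$. Since $w_1\le w_2$, at every point we have $w_2\ge m\phi$ or $w_1\le m\phi$. Replacing $(w_1,w_2)$ by $(-w_2,-w_1)$ if necessary, we may assume that the first inequality holds on at least half of $B_r^+(z)$. The function
\[W=r_k^{-\alpha}(w_2-a_k\phi)\]
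is then nonnegative in $B_{4r}(z)$, and $W\ge\phi$ on half of $B_r^+(z)$. Since $r_k^{-\alpha}\le r^{-s}$ and $r(z_n+1)\le z_n+r$,
\[M^-W\le\tfrac\theta2\,r^{-2s}(z_n+r)^s\qquad\text{in }B_{3r}^+(z).\]

Let us estimate the negative part $W^-$. For $x\notin B_{4r}(z)$ we use \eqref{nested} with the index $j=j(x)\le k$. Since $a_k-a_j\le2(r_j^\alpha-r_k^\alpha)$, we find
\[W^-(x)\le2(\tau^\alpha-1)\phi(x)\le2(\tau^\alpha-1)\,\tau^s(z_n+r)^s,\qquad\tau=\frac{|x-z|}r.\]
Thus, for $\alpha\le s_0/2$, in $B_{3r}(z)$ we have
\[M^+W^-\le Cr^{-2s}(z_n+r)^s\int_1^\infty\frac{\tau^\alpha-1}{\tau^{1+s}}\,d\tau\le C\alpha\,r^{-2s}(z_n+r)^s.\]
Fix $\alpha$ so small that $C\alpha\le\theta/2$ and $2(1-4^{-\alpha})\le\theta$. Lemma \ref{lem-hopf} applies to $W^+=W+W^-$ and gives $w_2\ge(a_k+\theta r_k^\alpha)\phi$ in $B_r(z)$. We may therefore take $b_{k+1}=b_k$ and $a_{k+1}=a_k+2(1-4^{-\alpha})r_k^\alpha$.

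Let $\ell$ be the common point of the intervals. The conclusion at $x\ne z$ is \eqref{nested} with $k=j(x)$. At $x=z$, let $k\to\infty$.
\end{proof}

From now on $\ba=\alpha/2$. Any other number in $(0,\alpha)$ would do, with constants depending on the choice.

\begin{proof}[Proof of Proposition \ref{prop-krylov}]
Normalize $C_0+\|u\|_{L^\infty(\R^n)}\le1$ and let $w=u\chi_{B_{7/8}}$. Then $|w|\le C\phi$ by Lemma \ref{lem-upper}. Also $M^+w\ge-C$ and $M^-w\le C$ in $B_{13/16}^+$. Apply Proposition \ref{prop-pair} with $w_1=w_2=w$, $R=1/16$ and $z\in B_{3/4}^+$. Taking $x=z$ shows that $\ell=(u/\phi)(z)$. Hence $|(u/\phi)(x)-(u/\phi)(z)|\le C|x-z|^\alpha$ for all $x,z\in B_{3/4}^+$.
\end{proof}

\section{From differences to affine approximation}\label{sec-diff}

This section contains the main step. For a function $v$ on $H$ and $z\in\overline H$, let
\[E(v;z,r)=\min_{P\text{ affine}}\ \sup_{B_r^+(z)}|v-P|.\]
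We consider functions $u\in C(\R^n)$ that vanish outside $H$, and we set $v=u/\phi$ in $H$ and $v=0$ elsewhere. With $\rho(x)=1+|x-z|$, we assume that for $i=1,\dots,n$
\begin{gather}
|v|\le\rho^{1+\ba}\quad\text{and}\quad|D_iv|\le\rho^{\ba}\qquad\text{in }H,\label{H1}\\
M^+D_iu\ge-1/N\quad\text{and}\quad M^-D_iu\le1/N\qquad\text{in }B_N^+(z).\label{H2}
\end{gather}

\begin{prop}\label{prop-key}
There is a universal $C_*$ such that, for every $K\ge1$, the following holds for some $N=N(K)\ge K$ depending only on $K$ and universal constants. If $z_n=0$ or $z_n\ge4N$, then \eqref{H1} and \eqref{H2} imply
\[E(v;z,K)\le C_*.\]
\end{prop}

The point is that $C_*$ does not depend on $K$. We will use the product rule
\begin{equation}\label{product}
D_iu=\phi\,D_iv+v(\cdot+e_i)\,D_i\phi
\end{equation}
and the following consequence of Proposition \ref{prop-pair}.

\begin{lem}\label{lem-apply}
Assume \eqref{H1} and \eqref{H2}. Suppose that, for some $i$, some $R\in[1,N]$ and some $S\ge1$,
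\[|D_iu|\le S\,D_i\phi+S\,R^{\ba}\phi\qquad\text{in }B_{2R}(z).\]
Then there is $\ell_i\in\R$ such that
\[|D_iu-\ell_i\phi|\le S\,D_i\phi+CS\,R^{\ba-\alpha}|x-z|^\alpha\phi\qquad\text{in }B_{2R}(z).\]
\end{lem}

\begin{proof}
By \eqref{product}, \eqref{H1} and \eqref{phi3}, the integral of $|D_iu|+D_i\phi$ over $B_r(z)$ is at most $Cr^{n+\ba}(z_n+r)^s$ for $r\ge1$. We sum over dyadic annuli and use $\ba<s_0$ to get
\[\int_{\R^n\setminus B_{2R}(z)}\frac{|D_iu|+D_i\phi}{|y-z|^{n+2s}}\,dy\le CR^{\ba}R^{-2s}(z_n+R)^s.\]
Moreover $1/N\le R^{-2s}(z_n+R)^s$, and $LD_i\phi=0$ in $H$ for all $L\in\mathcal L_*$. Therefore
\[w_1=(D_iu-SD_i\phi)\chi_{B_{2R}(z)},\qquad w_2=(D_iu+SD_i\phi)\chi_{B_{2R}(z)}\]
satisfy the hypotheses of Proposition \ref{prop-pair} with $C_0=CSR^{\ba}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-key}]
Fix $R\ge K$ such that $R^{\ba-\alpha}K^{1+\alpha}\le1$. We will take $N\ge2R$ large in terms of $R$. The constants $C$ below do not depend on $K$, $R$ or $N$.

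\smallskip
\emph{Step 1: directions that do not see the boundary.}
Call an index $i$ \emph{free} if $i<n$, or if $i=n$ and $z_n\ge4N$. For a free index, \eqref{phi1} gives $D_i\phi\le\phi/N$ in $B_{2N}(z)$. By \eqref{product} and \eqref{H1}, in that ball we have
\[|D_iu-\phi D_iv|\le CN^{-1}\rho^{1+\ba}\phi\qquad\text{and}\qquad|D_iu|\le CN^{\ba}\phi.\]
Lemma \ref{lem-apply}, with radius $N$ and $S=C$, then yields
\[|D_iv-\ell_i|\le CN^{-1}R^{1+\ba}+CN^{\ba-\alpha}R^\alpha\le1/R\qquad\text{in }B_{3R}^+(z),\]
where the last inequality fixes $N$. Evaluating at a point of $B_1^+(z)$ gives $|\ell_i|\le3$.

Subtract from $v$ the affine function $\sum_{i\text{ free}}\ell_i(x_i-z_i)$. This changes neither $E(v;z,K)$ nor, by Lemma \ref{lem-explicit}, the inequalities \eqref{H2}. After dividing by $1+3n$, we recover \eqref{H1}. So we may assume in addition that
\[|D_iv|\le1/R\quad\text{in }B_{3R}^+(z)\qquad\text{for every free }i.\]

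Any $x\in B_{3R}^+(z)$ can be moved, by at most $CR$ steps $\pm e_i$ in free directions and without leaving $B_{3R}^+(z)$, to a point $y$ with $|y_i-z_i|\le1$ for all free $i$. Along the way, $v$ changes by at most $C$. We then apply \eqref{H1} at $y$. If $z_n\ge4N$, all indices are free, so $|v|\le C$ in $B_{3R}(z)$ and we are done. If $z_n=0$, we translate so that $z=0$, and we obtain
\begin{equation}\label{strip}
|v(x)|\le C(1+x_n)^{1+\ba}\qquad\text{in }B_{3R}^+.
\end{equation}

\smallskip
\emph{Step 2: the normal direction.}
By \eqref{strip}, we have $|v(x+e_n)|\le C+CR^{\ba}(x_n)_+$ for $x\in B_{2R}$. By \eqref{phi1}, $(x_n)_+D_n\phi\le\phi$. Hence \eqref{product} gives
\[|D_nu|\le CD_n\phi+CR^{\ba}\phi\qquad\text{in }B_{2R}.\]
We apply Lemma \ref{lem-apply} with radius $R$. By the choice of $R$ and the first inequality in \eqref{phi1},
\[|D_nu-\ell_n\phi|\le CD_n\phi+C\phi/K\le CD_n\phi\qquad\text{in }B_{2K}.\]
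Evaluating at $e_n$ gives $|\ell_n|\le C$. Thus, by \eqref{phi2}, the function $\hat u=u-\frac{\ell_n}{1+s}x_n\phi$ satisfies
\[|D_n\hat u|\le CD_n\phi\qquad\text{in }B_{2K}.\]
Given $x\in B_K^+$, add this inequality at the points $x-je_n$ for $j=1,\dots,\lceil x_n\rceil$. Both $\hat u$ and $\phi$ vanish at the last point, so the sum telescopes to $|\hat u(x)|\le C\phi(x)$. That is, $|v-\frac{\ell_n}{1+s}x_n|\le C$ in $B_K^+$.
\end{proof}

\section{Boundary regularity: proof of the main theorem}\label{sec-main}

It remains to verify \eqref{H1} and \eqref{H2} at an almost extremal point and scale. We will use repeatedly that, for $P$ affine and $y\in\overline H$,
\begin{equation}\label{affine}
|\nabla P|\le\frac Cr\sup_{B_r^+(y)}|P|.
\end{equation}
The following lemma involves no equation.

\begin{lem}\label{lem-cutoff}
Let $z\in\overline H$ and $T\ge8$. Suppose that $|V|\le T^{1+\ba}$ in $H$ and that
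\[E(V;y,r)\le r^{1+\ba}\qquad\text{for all }y\in\overline H\cap B_T(z),\ r\ge1.\]
Let $\zeta$ be the radial function about $z$ that equals $1$ in $B_{T/2}(z)$, equals $0$ outside $B_T(z)$, and is affine in $|x-z|$ in between. Then there is an affine $P$ such that $(\zeta V-P)/C_1$ satisfies \eqref{H1}, with $C_1\ge1$ universal.
\end{lem}

\begin{proof}
For $y$ and $r$ as in the statement, choose an affine $P_{y,r}$ with $|V-P_{y,r}|\le r^{1+\ba}$ in $B_r^+(y)$, taking $P_{y,r}=0$ when $r\ge T$. Set $P=P_{z,2}$. By \eqref{affine} and a sum over dyadic radii,
\[|\nabla P_{y,2}-\nabla P_{y,r}|\le Cr^{\ba}\qquad\text{for }r\ge2.\]
Taking $r=T$ gives $|\nabla P_{y,2}|\le CT^{\ba}$. Taking $r=2\rho(y)$, and comparing $P_{y,r}$ with $P_{z,r}$ in $B_{r/2}^+(y)$, gives $|\nabla P_{y,2}-\nabla P|\le C\rho(y)^{\ba}$.

Let $y,y+h\in H$ with $|h|\le1$, and write $\Delta w=w(y+h)-w(y)$. If $y\in B_T(z)$, then $|\Delta(V-P_{y,2})|\le8$, and hence
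\[|\Delta(V-P)|\le C\rho(y)^{\ba},\qquad|\Delta V|\le CT^{\ba}.\]
We claim that $|\Delta(\zeta V-P)|\le C\rho(y)^{\ba}$ for every $y\in H$. If $\rho(y)<T/2$, this is the first of these bounds. Otherwise,
\[|\Delta(\zeta V-P)|\le\zeta(y)|\Delta V|+|V(y+h)|\,|\Delta\zeta|+|\nabla P|\le CT^{\ba}\le C\rho(y)^{\ba}.\]
Finally, $|\zeta V-P|\le4$ in $B_1^+(z)$. Adding the increments along a segment gives $|\zeta V-P|\le C\rho^{1+\ba}$ in $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $\sigma=s+\gamma$, so that $\ba<\sigma<1+\ba$ and $\gamma<1$. Dividing $u$, $f$ and the $c_{ab}$ by a constant, we may assume that $\|u\|_{L^\infty(\R^n)}+\|f\|_{C^\gamma(B_1^+)}\le1$.

\smallskip
\emph{Step 1: the quantity to be bounded.}
Fix $\xi\in C_c^\infty(B_1^+)$ with $\xi\ge0$ and $\max\xi=3$. The function $u+\xi$ attains its global maximum in $B_1^+$, and $u-\xi$ attains its global minimum there. Testing the equation at these two points gives $|\I0|\le C$. Hence $M^+u\ge-C$ and $M^-u\le C$ in $B_1^+$.

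Let $v=u/\phi$ in $B_{3/4}^+$ and $v=0$ in the rest of $H$. By Proposition \ref{prop-krylov}, we have $|v|\le C$, and $E(v;z,r)\le Cr^{\ba}$ for all $z\in\overline H\cap B_{2/3}$ and $r>0$. For $\eta>0$, set
\[m(r)=r^\sigma+\eta r^{\ba},\qquad d(z)=\tfrac23-|z|,\qquad A=\sup_{z\in\overline H\cap B_{2/3},\ r>0}\frac{d(z)^3E(v;z,r)}{m(r)}.\]
The term $\eta r^{\ba}$ ensures that $A<\infty$. Note that
\begin{equation}\label{m}
r^{\ba}m(t)\le m(rt)\le r^{1+\ba}m(t)\qquad\text{for }r\ge1,\ t>0.
\end{equation}
We show that $A$ has a universal bound. Suppose that $A$ is large.

\smallskip
\emph{Step 2: choice of a point and a scale.}
Fix a universal $K$ with $K^{\ba}>16C_1C_*$. Choose $z$ and $t$ such that
\[d(z)^3E(v;z,Kt)\ge\tfrac12A\,m(Kt).\]
If $z_n\ge4N(K)t$, set $\bar z=z$ and $\bar K=K$. Otherwise, let $\bar z$ be the projection of $z$ on $\partial H$ and set $\bar K=K+4N(K)$. In both cases $B_{Kt}^+(z)\subset B_{\bar Kt}^+(\bar z)$ and $\bar d:=d(\bar z)\ge d(z)$. Define
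\[\omega=\frac{8A\,m(t)}{\bar d^{\,3}},\quad T=\frac{\bar d}{2t},\quad z_0=\frac{\bar z}t,\quad V(x)=\frac{v(tx)}\omega,\quad U(x)=\frac{u(tx)}{\omega t^s}.\]
Then $U=V\phi$ in $B_T^+(z_0)$. By \eqref{m} and the choice of $z$ and $t$,
\begin{equation}\label{lower}
E(V;z_0,\bar K)\ge K^{\ba}/16>C_1C_*.
\end{equation}
For $y\in\overline H\cap B_T(z_0)$ we have $d(ty)\ge\bar d/2$. So the definition of $A$ and \eqref{m} give
\[E(V;y,r)\le r^{1+\ba}\qquad\text{for }r\ge1.\]

From \eqref{lower} and $|v|\le C$ we get $\omega\le C$. On the other hand, $\bar d<1$ and $\sigma<2$ give $\omega\ge AT^{-\sigma}$. Thus $T^\sigma\ge A/C$, and $T$ is large when $A$ is large. Also $|V|\le CT^\sigma/A\le T^{1+\ba}$. Hence Lemma \ref{lem-cutoff} applies at $z_0$. It provides $\zeta$ and $P$ such that the continuous function
\[\tilde u=(\zeta U-P\phi)/C_1\]
satisfies \eqref{H1} with center $z_0$.

\smallskip
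\emph{Step 3: the inequalities for the differences.}
Apply Theorem \ref{thm-diff} to $u(\cdot+te_i)$ and $u$, and rescale. In $B_{T/4}^+(z_0)$, the function $D_iU$ satisfies the extremal inequalities for the family $\{L_{ab}\}$ with right hand sides bounded by $t^\sigma/\omega\le1/A$.

The function $g=(1-\zeta)U$ vanishes in $B_{T/2}(z_0)$ and is bounded by $1/(\omega t^s)$. The $C^\gamma$ bound on $\mu_{ab}$, which is used only here, gives
\[|\K_{ab}(y-e_i)-\K_{ab}(y)|\le C|y|^{-n-2s-\gamma}\qquad\text{for }|y|\ge2.\]
Since $2s+\gamma<3$, in $B_{T/4}(z_0)$ we obtain
\begin{align*}
|L_{ab}D_ig|&\le\frac1{\omega t^s}\int_{|y|\ge T/4}|\K_{ab}(y-e_i)-\K_{ab}(y)|\,dy\\
&\le\frac{CT^{-2s-\gamma}}{\omega t^s}\le\frac{Ct^\sigma}{\omega\,\bar d^{\,3}}\le\frac CA.
\end{align*}
Together with Lemma \ref{lem-explicit}, this shows that
\[M^+D_i\tilde u\ge-C/A\quad\text{and}\quad M^-D_i\tilde u\le C/A\qquad\text{in }B_{T/4}^+(z_0).\]

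Now $\bar K$ takes one of two universal values. So, if $A$ exceeds a universal constant, then $\tilde u$ satisfies \eqref{H2} with $N=N(\bar K)\le T/4$. By construction, the last coordinate of $z_0$ is $0$ or at least $4N(\bar K)$. Since $\zeta=1$ in $B_{\bar K}(z_0)$, Proposition \ref{prop-key} gives $E(V;z_0,\bar K)\le C_1C_*$. This contradicts \eqref{lower}.

Therefore $A\le C$. Letting $\eta\downarrow0$, we arrive at
\begin{equation}\label{campanato}
E(v;z,r)\le Cr^\sigma\qquad\text{for all }z\in\overline{B_{1/2}^+},\ r>0.
\end{equation}

\smallskip
\emph{Step 4: conclusion.}
It is classical that \eqref{campanato} implies $v\in C^\sigma$ \cite{Campanato}. We recall the argument in order to track the constant. For $r<1$, let $p_{z,r}$ be the gradient of a minimizer in $E(v;z,r)$, and let $p_{z,1}=0$. By \eqref{affine},
\[|p_{z,r}-p_{z,r'}|\le Cr^{\sigma-1}\qquad\text{for }r/2\le r'\le r\le1.\]

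If $\sigma<1$, summing over dyadic radii between $r$ and $1$ gives $|p_{z,r}|\le Cr^{\sigma-1}/(1-\sigma)$. The oscillation of $v$ in $B_r^+(z)$ is then at most $Cr^\sigma/(1-\sigma)$, as required.

If $\sigma>1$, then $p_{z,r}$ has a limit $p_z$ as $r\downarrow0$, and $|p_{z,r}-p_z|\le Cr^{\sigma-1}/(\sigma-1)$. By \eqref{campanato}, $p_z=\nabla v(z)$. Taking $r=1$ gives $|\nabla v|\le C/(\sigma-1)$. For $r=2|z-z'|\le1$, \eqref{affine} gives $|p_{z,r}-p_{z',r}|\le Cr^{\sigma-1}$. Hence $|\nabla v(z)-\nabla v(z')|\le C|z-z'|^{\sigma-1}/(\sigma-1)$, and the proof is complete.
\end{proof}

\section*{Appendix: The dependence on $s+\gamma-1$}

We check that the factor $|s+\gamma-1|^{-1}$ in Theorem \ref{thm-main} cannot be removed. This is not needed for the proof.

Let $L$ be given by \eqref{L} with $\mu\equiv\lambda$. Let $g=\zeta x_n\phi$, where $\zeta\in C_c^\infty(B_1)$ equals $1$ in $B_{1/2}$. Both $g$ and its first derivatives are products of $\phi$ with smooth compactly supported functions. So $Lg$ and $\nabla Lg$ are bounded in $H$, by Lemma \ref{lem-barrier}(a) for $x_n<1$ and trivially for $x_n\ge1$. With $\sigma=s+\gamma$ and $J=\lfloor|\sigma-1|^{-1}\rfloor$, set
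\[u(x)=\sum_{k=0}^{J-1}2^{-k(2s+\gamma)}g(2^kx),\qquad\text{so that}\qquad Lu(x)=\sum_{k=0}^{J-1}2^{-k\gamma}(Lg)(2^kx).\]
Then $\|u\|_{L^\infty(\R^n)}+\|Lu\|_{C^\gamma(H)}$ is bounded in terms of $\gamma$ and universal constants only. In $B_{2^{-J}}^+$ we have $u/\phi=x_n\sum_{k<J}2^{k(1-\sigma)}$, and each term of this sum is at least $1/2$. Hence $\|u/\phi\|_{C^\sigma(\overline{B_{1/2}^+})}\ge J/4$. For fixed $\gamma<1-s_0$, this lower bound is comparable to $|s+\gamma-1|^{-1}$ as $s\to1-\gamma$.

\begin{thebibliography}{99}

\bibitem{AR} N. Abatangelo, X. Ros-Oton, \emph{Obstacle problems for integro-differential operators: higher regularity of free boundaries}, Adv. Math. 360 (2020), 106931.

\bibitem{CDS} L. Caffarelli, D. De Silva, O. Savin, \emph{The two membranes problem for different operators}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 34 (2017), 899--932.

\bibitem{CS} L. Caffarelli, L. Silvestre, \emph{Regularity theory for fully nonlinear integro-differential equations}, Comm. Pure Appl. Math. 62 (2009), 597--638.

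\bibitem{Campanato} S. Campanato, \emph{Propriet\`a di una famiglia di spazi funzionali}, Ann. Scuola Norm. Sup. Pisa 18 (1964), 137--160.

\bibitem{FR} X. Fern\'andez-Real, X. Ros-Oton, \emph{Integro-Differential Elliptic Equations}, Progress in Mathematics 350, Birkh\"auser, 2024.

\bibitem{Grubb} G. Grubb, \emph{Fractional Laplacians on domains, a development of H\"ormander's theory of $\mu$-transmission pseudodifferential operators}, Adv. Math. 268 (2015), 478--528.

\bibitem{GR} F. Grube, X. Ros-Oton, \emph{Boundary regularity for general elliptic operators of order $2s$}, arXiv:2605.18711 (2026).

\bibitem{Kazdan} J. L. Kazdan, \emph{Prescribing the Curvature of a Riemannian Manifold}, CBMS Regional Conference Series in Mathematics 57, Amer. Math. Soc., 1985.

\bibitem{Krylov} N. V. Krylov, \emph{Boundedly inhomogeneous elliptic and parabolic equations in a domain}, Izv. Akad. Nauk SSSR Ser. Mat. 47 (1983), 75--108.

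\bibitem{RS-Dir} X. Ros-Oton, J. Serra, \emph{The Dirichlet problem for the fractional Laplacian: regularity up to the boundary}, J. Math. Pures Appl. 101 (2014), 275--302.

\bibitem{RS} X. Ros-Oton, J. Serra, \emph{Boundary regularity for fully nonlinear integro-differential equations}, Duke Math. J. 165 (2016), 2079--2154; arXiv:1404.1197.

\bibitem{RS-stable} X. Ros-Oton, J. Serra, \emph{Regularity theory for general stable operators}, J. Differential Equations 260 (2016), 8675--8715.

\bibitem{Se} J. Serra, \emph{Regularity for fully nonlinear nonlocal parabolic equations with rough kernels}, Calc. Var. Partial Differential Equations 54 (2015), 615--629.

\bibitem{SS} L. Silvestre, B. Sirakov, \emph{Boundary regularity for viscosity solutions of fully nonlinear elliptic equations}, Comm. Partial Differential Equations 39 (2014), 1694--1717.

\bibitem{Simon} L. Simon, \emph{Schauder estimates by scaling}, Calc. Var. Partial Differential Equations 5 (1997), 391--407.

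\end{thebibliography}

\end{document}
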